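\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\dfp}{\frac{d^4p}{(2\pi)^4}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\quad}

\begin{document}

\title{Analytic Evaluation of the Weighted Casimir Energy in Warped Geometry
and the Flow of the Warp Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical fits to the weighted Casimir energy of a 5D scalar in the warped geometry have suggested that, after division by the cutoff, it diverges logarithmically and makes the warp parameter $\om$ run. We evaluate this energy analytically for an arbitrary weight $W$, with an explicit error bound that is uniform in all scales. For every normalizable weight the divided energy is \emph{finite without renormalization}. Its coefficient has the universal value $1/2$, and the fitted logarithms are absent. For the Dirichlet field we give a \emph{necessary and sufficient condition} on $W$ for the logarithmic law. Finally, if all dominant paths of a positive weight are minimal surfaces, the logarithmic law is impossible; when $p^3W$ is bounded, the renormalization group function then tends to $1/4$.
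\end{abstract}

\head{1. Introduction}
Vacuum energy is the simplest quantity that exposes the ultraviolet problem of a theory with an extra dimension. Appelquist and Chodos \cite{AC} found in the Kaluza--Klein model a finite Casimir term accompanied by a $\La^5$ divergence, where $\La$ is the cutoff. In a slice of AdS$_5$ the one-loop divergences are usually removed by local counterterms \cite{GPT,GR,FT}. Randall and Schwartz \cite{RS}, guided by holography, let the cutoff depend on the extra coordinate $z$.

Ichinose \cite{I1,I2,I3} developed the latter idea by inserting a weight $W(p,z)$, to be fixed by a minimal area principle, into the integral over the 4D momentum $p$ and $z$. With $T$ the IR scale, the main result of \cite{I3} is the law
\begin{equation}\label{law}
-\frac{E^W}{\La T^{-1}}=\alpha\,\om^4\Big(1-4c\ln\frac{\La}{\om}-4c'\ln\frac{\La}{T}\Big).
\end{equation}
The logarithms are absorbed into $\om$, giving $\beta\simeq-c-c'$, and this flow is proposed as the origin of the small cosmological constant. The numbers $\alpha,c,c'$ are fitted and vary with the weight. For the elliptic weight, the right side is reported as $1.2\,\om^4\{1+0.11\ln(\La/\om)-0.10\ln(\La/T)\}$ \cite{I4}. The later account \cite{I5} states that the demonstration is numerical only, and we know of no analytic treatment since.

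We give one here. The starting point is Ichinose's observation \cite{I1,I4} that the energy density is approximately $(\La-p)/2$, which he used to check the unweighted energy. Theorem 1 bounds the error of this approximation for every weight. Theorems 2--4 then determine the large-$\La$ behavior in three classes:
\begin{center}
\begin{tabular}{lll}
weight & $-E^W/\La$ & consequence\\ \hline
finite total weight $\|W\|$ & $\to\|W\|/2$ & $\alpha=\frac12$, $c=c'=0$\\
integrated weight $\sim2\gamma\ln\La$ & $\sim\gamma\ln\La$ & the only case with the log law\\
all dominant paths minimal & $\sim{\rm const}\cdot\La$ & $\beta\to\frac14$
\end{tabular}
\end{center}
The second line concerns the Dirichlet field, and the third assumes that $p^3W$ is positive and bounded. All three weights of \cite{I3} belong to the first class. Thus the finiteness claimed there holds in a stronger form, while the flow claimed there does not occur.

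\head{2. Casimir Energy of 5D Scalar Theory}
The metric is $(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)/(\om z)^2$, with branes at $z=a=1/\om$ and $z=b=1/T>a$. We write
\[
L=b-a,\qquad \ep=T/\om,\qquad d(z)=\min(z-a,\,b-z).
\]
The scalar has mass $m^2=(\nu^2-4)\om^2$ with any $\nu\ge0$; Ref.~\cite{I3} takes $\nu=0$. Let $I=I_\nu$ and $K=K_\nu$ be the modified Bessel functions. For parity $P=\mp$, the position/momentum propagator $G_k^\mp$ gives the density $f^\mp=2k\,G_k^\mp(z,z)/(\om z)^3$, that is,
\begin{equation}\label{f}
f^\mp(k,z)=\mp kz\,\frac{\{I(ka)K(kz)\mp K(ka)I(kz)\}\{I(kb)K(kz)\mp K(kb)I(kz)\}}{I(kb)K(ka)-K(kb)I(ka)} .
\end{equation}
The case $P=-$ is the Dirichlet field. For $P=+$ we adopt the formula of \cite{I3} as it stands. The weighted energy, with IR cutoff $\mu\ge0$, is defined by
\begin{equation}\label{E}
-E^W=\int_{\mu<p<\La}\dfp\int_a^bdz\,W(p,z)F^\mp(p,z),\qquad
F^\mp(p,z)=\int_p^\La f^\mp(k,z)\,dk ,
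\end{equation}
where $d^4p/(2\pi)^4=p^3dp/8\pi^2$. We set $F^\mp=0$ for $p>\La$. Throughout, $W\ge0$ is measurable and $p^3W$ is bounded on bounded ranges of $p$. As in \cite{I3,I4}, the renormalized warp parameter $\om_r$ is defined by $\om_r^4\propto U$, where
\begin{equation}\label{beta}
U=-\frac{E^W}{\La},\qquad \beta=\frac{\pl\ln\om_r}{\pl\ln\La}=\frac14\,\frac{\pl\ln U}{\pl\ln\La}.
\end{equation}

The density can be expressed through the single function $h(x)=xI(x)K(x)$. The Wronskian gives $(\ln I/K)'=1/h$, so (\ref{f}) becomes
\begin{equation}\label{fAB}
f^\mp=h(kz)\,\frac{(1\mp A)(1\mp B)}{1-AB},\qquad
A=e^{-\int_{ka}^{kz}dx/h},\quad B=e^{-\int_{kz}^{kb}dx/h}.
\end{equation}
We use the standard expansion $h(x)=\frac12+O(x^{-2})$ at large $x$ \cite[\S10.40]{DLMF} and the following global bounds.

\begin{lemma}
One has $0<h\le\pi/4$ and $\kappa_\nu\equiv\int_0^\infty|h-\frac12|\,dx\le\frac1\pi+\frac\nu2$.
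\end{lemma}

\begin{proof}
Write $h_\nu$ to display the index. By \cite[6.653.1]{GRz},
\begin{equation}\label{heat}
h_\nu(x)=\frac x2\int_0^\infty e^{-x^2/2t-t}I_\nu(t)\,\frac{dt}{t}.
\end{equation}
Since $I_\nu\le I_0$, we have $h_\nu\le h_0$. The Laplace transform $\int_0^\infty e^{-t\cosh\xi}I_\nu(t)dt=e^{-\nu\xi}/\sinh\xi$ gives
\[
\int_0^\infty(h_0-h_\nu)\,dx=\frac12\int_0^\infty e^{-t}(I_0-I_\nu)\,dt
=\lim_{\xi\to0}\frac{1-e^{-\nu\xi}}{2\sinh\xi}=\frac\nu2 .
\]
It remains to treat $\nu=0$. Inserting $I_0(t)=\frac2\pi\int_0^{\pi/2}e^{t\cos2\varphi}d\varphi$ into (\ref{heat}) yields
\[
h_0(x)=\frac{2x}{\pi}\int_0^{\pi/2}K_0(2x\sin\varphi)\,d\varphi
=\frac1\pi\int_0^{2x}\frac{K_0(y)\,dy}{\sqrt{1-y^2/4x^2}} .
\]
The first form, with $\sin\varphi\ge2\varphi/\pi$ and $\int_0^\infty K_0=\pi/2$, gives $h_0\le\pi/4$. The second gives $h_0-\frac12=\frac1\pi\int_0^\infty K_0(y)\chi(y/2x)dy$, where $\chi(\tau)=(1-\tau^2)^{-1/2}-1$ for $\tau<1$ and $\chi=-1$ for $\tau>1$. The intervals $(0,1)$ and $(1,\infty)$ each contribute $1$ to $\int|\chi|\tau^{-2}d\tau$. Therefore $\kappa_0\le\frac1\pi\int_0^\infty yK_0(y)dy=\frac1\pi$.
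\end{proof}

\begin{lemma}
Put $\delta_-=0$ and $\delta_+=1$. Then $0\le f^-\le h(kz)$, $\ 0\le f^\mp\le3+4\delta_\mp/kL$, and
\begin{equation}\label{point}
\Big|f^\mp-\frac12\Big|\le\Big|h(kz)-\frac12\Big|+e^{-k(z-a)}+e^{-k(b-z)}+\frac{4\delta_\mp}{e^{kL}-1}.
\end{equation}
\end{lemma}

\begin{proof}
As $h<1$, we have $A\le e^{-k(z-a)}$, $B\le e^{-k(b-z)}$ and $AB\le e^{-kL}$. Expand (\ref{fAB}) as
\begin{equation}\label{exp}
\frac{f^\mp}{h(kz)}=1\mp(A+B)+\frac{AB\,\{2\mp(A+B)\}}{1-AB}.
\end{equation}
The last term lies between $0$ and $4/(e^{kL}-1)$. Also $f^-\le h(kz)$, because $(1-A)(1-B)\le1-AB$. Hence $0\le h-f^-\le A+B$ and $0\le f^+-h\le A+B+4/(e^{kL}-1)$.
\end{proof}

Integrating (\ref{point}) over $k$, and using $z>d(z)$, we obtain for $p\le\La$
\begin{equation}\label{F}
\Big|\frac{F^\mp}{\La}-\frac12\Big|\le\frac{p}{2\La}+\frac{\kappa_\nu+2}{\La\,d(z)}+\frac{4\delta_\mp}{\La L}\ln\frac\La p .
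\end{equation}

\head{3. UV and IR Regularization and Evaluation of Casimir Energy}
Integration over $z$ instead gives the basic estimate. In it the weight may depend on every parameter, including $\La$.

\begin{theorem}
Let $C_\nu=7+\nu/2$. For both parities, all $\om>T>0$, all $\La>\mu\ge0$ and every weight,
\begin{equation}\label{master}
\bigg|-E^W-\int_{\mu<p<\La}\dfp\,\frac{\La-p}{2}\int_a^bW\,dz\bigg|
\le C_\nu\int_{\mu<p<\La}\dfp\,\ln\frac\La p\ \sup_zW .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{point}) and $L/(e^{kL}-1)\le1/k$,
\[
\int_a^b\Big|f^\mp(k,z)-\frac12\Big|\,dz\le\frac{\kappa_\nu+2+4}{k}\le\frac{C_\nu}{k}.
\]
Integrate over $p<k<\La$, multiply by $\sup_zW$, and integrate over $p$.
\end{proof}

Take $\mu=\ep\La$, as in \cite{I3}. For $W=1$ the theorem gives
\[
\Big|-8\pi^2E^W-\frac{L\La^5}{40}(1-5\ep^4+4\ep^5)\Big|\le\frac{C_\nu}{16}\La^4 ,
\]
which confirms the numerical coefficient $0.0250$. For the Randall--Schwartz region $p<\La/\om z$ it gives $-8\pi^2E^W=(\La^5/60\om)(1+O(\ep^3))+O(\La^4)$. Here $1/60$ replaces the fit $0.0158+0.000169\ln(\La/\om)$ of \cite{I4}.

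Sphere lattice regularization bounds the integration region by $O(4)$-symmetric minimal surfaces of radius $r=1/p$. Their profiles are the stationary curves of the area $\int r^3\sqrt{dr^2+dz^2}/(\om z)^4$, and we call them \emph{minimal curves}. They need not be graphs over $z$. In the variables
\[
s=r/z,\qquad t=\ln\big(\om\sqrt{r^2+z^2}\big),
\]
the area is $\om^{-4}\int s^3\{ds^2/(1+s^2)+(1+s^2)dt^2\}^{1/2}$. Put $g(s)=s^3\sqrt{1+s^2}$, an increasing function. Invariance under shifts of $t$ gives a constant $Q$ with $(1+s^2)\,dt/ds=\pm Q/\sqrt{g^2-Q^2}$.

For $Q=0$ the curve is a \emph{hemisphere}, $t={\rm const}$. For $|Q|=g(s_0)>0$ it is a \emph{catenoid} with neck $(s_0,t_0)$, given by
\begin{gather}
|t-t_0|=D(s;s_0)=s_0\int_1^{s/s_0}\Psi\,dy\qquad(s\ge s_0),\label{cat}\\
\Psi=\frac{1}{(1+s_0^2y^2)\sqrt{y^6(1+\varrho)-1}},\qquad
\varrho=\frac{s_0^2(y^2-1)}{1+s_0^2}.\nonumber
\end{gather}
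These surfaces are classical \cite{dCD}; the curves are also classified in \cite[App.~A]{I2}. The bounded width of catenoids and the crossing of thin ones are familiar in related settings \cite{BS,Wang}. We need quantitative versions.

\begin{lemma}
{\rm(a)} $D(s;s_0)<\frac\pi4\,s_0/(1+s_0^2)\le\frac\pi8$.

\noindent{\rm(b)} Let $s_1\le1/3$. If two catenoids with neck radii $s_0,s_0'\le s_1/3$ do not meet in $s\le s_1$, then their intervals $J(s)=[t_0-D,\,t_0+D]$ and $J'(s)$ are disjoint at $s=s_1$.
\end{lemma}

\begin{proof}
(a) Use $\Psi\le(1+s_0^2)^{-1}(y^6-y^2)^{-1/2}$ and $\int_1^\infty(y^6-y^2)^{-1/2}dy=\pi/4$.

(b) We first show that $D(s_1;s_0)$ increases with $s_0$. Put $y_1=s_1/s_0\ge3$. For $1<y\le y_1$,
\[
-s_0\,\pl_{s_0}\ln\Psi=\frac{2s_0^2y^2}{1+s_0^2y^2}+\frac{y^6\varrho/(1+s_0^2)}{y^6(1+\varrho)-1}\le3s_0^2y^2\le\frac13 ,
\]
where we used $y^6(y^2-1)/(y^6-1)\le y^2$. Moreover $\Psi\ge(1+s_1^2)^{-3/2}y^{-3}\ge\frac56y^{-3}$, and $y_1\Psi(y_1)\le3/\sqrt{728}<\frac18$. Consequently
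\[
\pl_{s_0}D=\int_1^{y_1}(\Psi+s_0\pl_{s_0}\Psi)\,dy-y_1\Psi(y_1)\ge\frac23\cdot\frac56\cdot\frac49-\frac18>0 .
\]
Now let $s_0\le s_0'$. At $s=s_0'$ the interval $J'$ is a point. For $s_0'\le s\le s_1$ the endpoints of $J$ and $J'$ move continuously and never coincide. So either $J'$ stays in the interior of $J$, or it stays disjoint from $J$. The first option contradicts $D(s_1;s_0')\ge D(s_1;s_0)$.
\end{proof}

Part (a) already limits the sphere lattice. On any minimal curve $t$ varies by less than $\pi/4$. A curve that reaches $z=b$ therefore has $r^2+z^2>e^{-\pi/2}b^2>b^2/5$ everywhere. If it also reaches $z=a$, and $\om\ge5T$, then
\begin{equation}\label{nouv}
1/r(a)<5T/2 .
\end{equation}
So the surface envisaged in \cite[Sec.~5]{I4}, which joins the branes and has cutoff $1/r(a)=\La\gg T$, does not exist.

\head{4. Weight Function and the Minimal Area Principle}
From now on $W$ is independent of $\La$, and $\mu=0$ unless stated otherwise. Define
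\[
M(k,z)=\int_{p<k}\dfp\,W(p,z),\qquad w(z)=M(\infty,z),\qquad\|W\|=\int_a^bw\,dz .
\]
Exchanging the $p$ and $k$ integrals in (\ref{E}) gives the exact flow equation
\begin{equation}\label{flow}
\pl_\La(-E^W)=\int_a^bf^\mp(\La,z)M(\La,z)\,dz,\qquad 4\beta=\frac{\pl_\La(-E^W)}{U}-1 .
\end{equation}

\begin{theorem}
The following hold for both parities and every $\nu\ge0$.

\noindent{\rm(a)} If $0<\|W\|<\infty$, then $U\to\frac12\|W\|$ and $\beta\to0$ as $\La\to\infty$.

\noindent{\rm(b)} Let $W=u(p/\om,zT)$, where $u(q,\zeta)$ is a fixed weight on $0<\zeta<1$ with $\int\frac{d^4q}{(2\pi)^4}\int_0^1u\,d\zeta=1$. Then $TU/\om^4\to\frac12$ as $\La/\om\to\infty$, $\om/T\to\infty$ and $\mu/\om\to0$, at any relative rates. In the notation of (\ref{law}),
\[
\alpha=\tfrac12,\qquad c=c'=0 .
\]

\noindent{\rm(c)} If $\int d^4p\;p^2\sup_zW<\infty$ and $w$ is Lipschitz, then at fixed $\om,T$ there is a constant $E_0$ such that
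\begin{equation}\label{fine}
-E^W=\frac{\|W\|}{2}\La\mp\frac{w(a)+w(b)}{4}\ln\frac\La\om-E_0+O(\La^{-1}).
\end{equation}
\end{theorem}

\begin{proof}
(a) By (\ref{F}), $F^\mp/\La\to\frac12$ at every $p>0$ and $a<z<b$. For $\La L\ge1$, Lemma 2 gives $F^\mp/\La\le7+4\ln_+(1/pL)$, which is integrable against $W$. Dominated convergence gives the limit of $U$. Likewise $f^\mp(\La,z)\to\frac12$ boundedly, so (\ref{flow}) gives $\pl_\La(-E^W)\to\frac12\|W\|$ and $\beta\to0$.

(b) Use the variables $q=p/\om$ and $\zeta=zT$. In the joint limit the right side of (\ref{F}) tends to zero at each fixed $(q,\zeta)$. Once $\om\ge2T$ we have $pL\ge q$, so $7+4\ln_+(1/q)$ dominates $F^\mp/\La$. Dominated convergence applies again.

(c) Uniformly in $z$ we have $M(\La,z)=w(z)+O(\La^{-2})$ and $h(\La z)=\frac12+O(\La^{-2})$. At $k=\La$ it follows that $\ln A=-2\La(z-a)(1+O(\La^{-2}))$, and hence $\int wA\,dz=w(a)/2\La+O(\La^{-2})$. The same holds for $B$ with $w(b)$. The last term of (\ref{exp}) is exponentially small. Thus
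\[
\pl_\La(-E^W)=\frac{\|W\|}{2}\mp\frac{w(a)+w(b)}{4\La}+O(\La^{-2}),
\]
and integration gives (\ref{fine}).
\end{proof}

A logarithm is therefore present, but it is located on the branes and is not multiplied by $\La$. It drops out of $U$. Since the integrand of (\ref{E}) is nonnegative, no choice of $\mu$ can restore the growth claimed in (\ref{law}).

The elliptic and reciprocal weights $W_1,W_8$ of \cite{I3} are $(4\pi^2/n)\,e^{-p^2/2\om^2}v(zT)$, with $v=e^{-\zeta^2/2}$ and $v=e^{-1/2\zeta^2}$ respectively. Here $n=\int_0^1v\,d\zeta$; the constants $1.711$ and $0.4177$ quoted there are the values of $2n$. In both cases $\max v<3n$. With $X=\La/\om\ge1$ and any $\mu<\La$, Theorem 1 gives
\begin{gather}
\frac{TU}{\om^4}=\frac{\eta}{4}\Big[2+e^{-X^2/2}-\frac3X\sqrt{\frac\pi2}\,{\rm erf}\frac{X}{\sqrt2}\Big]+\mathcal R,\label{closed}\\
\eta=\frac1n\int_\ep^1v\,d\zeta\in[1-3\ep,1],\qquad
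|\mathcal R|\le3C_\nu\frac T\La(1+\ln X)+\frac{1}{16}\Big(\frac\mu\om\Big)^4 .\nonumber
\end{gather}
The bracket is $\int_0^Xq^3e^{-q^2/2}(1-q/X)dq$. The first part of the error uses $\int_0^Xq^3e^{-q^2/2}\ln(X/q)dq\le2\ln X+\frac1{16}$, and the second accounts for $q<\mu/\om$. Formula (\ref{closed}) replaces the fits at finite values of the parameters.

The hyperbolic weight $W_2=4\pi^2\ep^3e^{-\ep pz}$ is treated as an exception in \cite{I3}, because its fit grows like $\La^4$ \cite{I4}. Theorem 1 indeed gives $-E^W\sim T^2\La^4/48\om^2$ in the window $\om\ll\La\ll\om^2/T$. However, $\|W_2\|=(1-\ep^3)\om^4/T$ is finite. By Theorem 2(a) the quartic growth is transient, and this weight also ends with $\alpha=\frac12$ as $\ep\to0$.

We next find all weights that do produce the logarithmic law. No smoothness is assumed, and $W$ may concentrate near the branes. Assign to each point the scale $\la(p,z)=\max\{p,1/d(z)\}$, and put
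\[
\Ncal(\La)=\iint_{\la(p,z)\le\La}\dfp\,dz\;W(p,z).
\]

\begin{theorem}
Let $P=-$, fix $\om$ and $T$, and let $0\le\gamma<\infty$. As $\La\to\infty$,
\[
U/\ln\La\to\gamma\qquad\Longleftrightarrow\qquad\Ncal(\La)/\ln\La\to2\gamma .
\]
In particular, (\ref{law}) requires $\Ncal(\La)/\ln\La\to-8\alpha(c+c')\om^4/T$.
\end{theorem}

\begin{proof}
There is a constant $C$, independent of $\La$, such that
\begin{equation}\label{three}
\Big|\frac{F^-}{\La}-\frac12\Big|\le\frac{C\la}{\La}\ \ (\la\le\La),\qquad
\frac{F^-}{\La}\le\frac{C\La}{\la}\ \ (\la>\La),\qquad
\frac{F^-}{\La}\le\frac12+\frac{C}{\La}.
\end{equation}
The first bound is (\ref{F}). The third follows from $f^-\le h(kz)$, Lemma 1 and $z\ge a$.

For the second we may assume $p<\La$, so that $\la=1/d$. The function $h$ is continuous and positive, tends to $\frac12$ at infinity, and behaves like $x/2\nu$ or $x\ln(1/x)$ at zero. Hence $h(x')/h(x)$ is bounded by some $H$ for $\ep\le x'/x\le1/\ep$. By (\ref{fAB}), $f^-\le h(kz)\min(1-A,1-B)\le Hkd$. Thus $F^-\le H\La^2d/2$, as required.

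The rest is a slow-variation argument of Karamata type (cf.\ \cite{BGT}). The first two bounds give
\[
\Big|U-\frac{\Ncal(\La)}2\Big|\le C\int\min\Big(\frac\la\La,\frac\La\la\Big)d\Ncal(\la)
=C\int_0^1\big[\Ncal(\La/\tau)-\Ncal(\tau\La)\big]d\tau .
\]
Suppose $\Ncal/\ln\La\to2\gamma$. The last integrand, divided by $\ln\La$, tends to zero and is dominated by a multiple of $1+\ln(1/\tau)$. Hence $U/\ln\La\to\gamma$.

Conversely, suppose $U/\ln\La\to\gamma$, and take $\theta>0$ small. The first bound at cutoff $\La/\theta$ gives $U(\La/\theta)\ge(\frac12-C\theta)\Ncal(\La)$. Letting $\La\to\infty$ and then $\theta\to0$ shows $\limsup\Ncal/\ln\La\le2\gamma$. The other two bounds at cutoff $\theta\La$ give
\[
U(\theta\La)\le\Big(\frac12+\frac{C}{\theta\La}\Big)\Ncal(\La)+C\theta\int_0^1\Ncal(\La/\tau)\,d\tau .
\]
Therefore $\gamma\le\frac12\liminf\Ncal/\ln\La+2C\theta\gamma$. Let $\theta\to0$.
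\end{proof}

Such weights exist. For $W=8\pi^2\xi\,(1+p^2/\om^2)^{-2}$ with $\xi>0$, Theorem 1 gives
\[
U=\frac{\xi L\om^4}{2}\Big(\ln\frac\La\om-\frac32\Big)+O\Big(\frac{\ln^2\La}{\La}\Big).
\]
Adding this weight to $W_1$ and varying $\xi$ realizes (\ref{law}) with $c'=0$ and any $c<0$. The coefficient of the flow is thus set by the $p^{-4}$ tail of the chosen weight.

It remains to ask whether geometry selects such a tail. The dominant paths of \cite{I3} solve
\[
\frac{dp}{dz}=-\frac{\pl_z\ln(WF)}{3/p+\pl_p\ln(WF)},
\]
so they are the level curves of $p^3WF$. They are required to be minimal curves, in the limit $\La\to\infty$. In that limit $F/\La\to\frac12$, so we formulate the requirement as follows.

\smallskip
\noindent{\bf(MA)} \emph{The function $S=p^3W$, regarded as a function of $r=1/p$ and $z$, is $C^2$, and its level curves are minimal curves wherever $\nabla S\ne0$.}
\smallskip

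Ref.~\cite{I3} does not single out one solution of the path equation, and (MA) imposes the requirement on all of them. A weaker reading is discussed below. Any smooth $S=\phi(r^2+z^2)$ satisfies (MA). Near the axis $r=0$ there is no other possibility.

\begin{theorem}
Let $W>0$ satisfy {\rm(MA)}. Then $S$ depends only on $r^2+z^2$ near each axis point $(0,z)$ with $a<z<b$, and so $S(p,z)\to S_0(z)>0$ as $p\to\infty$. For both parities $\liminf U/\La>0$, which excludes (\ref{law}). If $S$ is bounded, then
\begin{equation}\label{quarter}
-E^W\sim\frac{\La^2}{32\pi^2}\int_a^bS_0\,dz,\qquad\beta\to\frac14 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $z_*\in(a,b)$ and put $t_*=\ln\om z_*$. Choose $s_1\le\frac13$ so small that the box $\mathcal B=\{0<s\le s_1,\ |t-t_*|\le s_1\}$ lies in the strip $a<z<b$. Let $\mathcal B'=\{0<s<s_1/3,\ |t-t_*|<s_1/3\}$.

Suppose $\pl_sS\ne0$ at a point of $\mathcal B'$, hence on a disc in $\mathcal B'$. The values of $S$ on this disc fill an interval. By Sard's theorem, uncountably many of them are regular values of $S$ on the strip.

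For each such value take a level curve through the disc. It is not a hemisphere, since $\pl_sS=0$ along a level curve $t={\rm const}$. So it is part of a catenoid with $s_0<s_1/3$. By Lemma 3(a), the arc $s\le s_1$ of this catenoid has $|t-t_*|<(\frac13+\frac\pi6)s_1<s_1$, and thus lies in $\mathcal B$. A regular level set is a curve without endpoints that is closed in the strip. By uniqueness for the minimal curve equation, it contains this whole arc.

Arcs belonging to different values are disjoint. Lemma 3(b) then produces uncountably many disjoint intervals $J(s_1)$ of positive length, which is impossible. Hence $\pl_sS=0$ in $\mathcal B'$, and $S$ is a positive function of $t$ there. As $p\to\infty$ at $z=z_*$ we have $(s,t)\to(0,t_*)$, which gives $S_0(z_*)>0$.

It follows that $M(\La,z)/\La\to S_0(z)/8\pi^2$ for $a<z<b$. Since $f^\mp(\La,z)\to\frac12$, Fatou's lemma in (\ref{flow}) gives
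\[
\liminf_{\La\to\infty}\frac{\pl_\La(-E^W)}{\La}\ge\frac{1}{16\pi^2}\int_a^bS_0\,dz>0 .
\]
If $S$ is bounded, dominated convergence makes this a limit with equality. Integration over $\La$ gives the statements on $E^W$. In the bounded case $\pl_\La(-E^W)/U\to2$, so $\beta\to\frac14$.
\end{proof}

One could instead require only the valley-bottom line of the energy integrand to be minimal, as the illustration in \cite{I4} suggests. That condition does not determine the flow. Let $r_g(z)$ be a hemisphere of radius greater than $b$, and take $S=\psi(p\,r_g(z))$, where $\psi>0$ has a single maximum at $1$. A tail $\psi(y)\sim y^{-2}$ falls under Theorem 2(a). A tail $\psi(y)\sim y^{-1}$, with any positive coefficient, falls under Theorem 3 with $\gamma>0$.

\head{5. Discussion and Conclusion}
For the weights used in \cite{I3}, the quantity $E^W/\La T^{-1}$ needs no renormalization. It tends to $-\om^4/2$ for $T\ll\om$, independently of the bulk mass, the parity and the shape of the weight. The flat model provides a check. Its density is (\ref{fAB}) with $h\equiv\frac12$, and the same estimates apply. Its five fields then give $5/40$ for the unweighted coefficient and $\alpha=5/2$, to be compared with the numerical values $0.1249$ and $2.50$ \cite{I1,I2}. In the warped case, (\ref{closed}) approaches its limit only like $\om/\La$. This slow drift may contribute to the fitted logarithms, but we have not reanalyzed those fits.

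The cosmological estimate of \cite{I3} uses $|E^W|\sim\La\om^4/T$. For $\mu\ll\om$ this relation is now proved, with coefficient $\frac12$ and with the bare $\om$. With the values $\mu\sim1$~GeV and $\om\sim10^{-3}$~eV adopted there, however, the IR cutoff removes the bulk of $W_1$ and $W_8$, and the energy is suppressed by $e^{-\mu^2/2\om^2}$ up to powers. In neither case does a logarithmic flow explain the smallness of $\om$. For the Dirichlet field such a flow must be put in through the tail of the weight (Theorem 3). The minimal area requirement, imposed on all dominant paths, gives power growth instead (Theorem 4).

All these statements concern the definition (\ref{E}). They do not affect the usual interaction energy of the branes \cite{GPT,GR,FT}, which is independent of $\La$ and is lost on division by $\La$. We have not treated the path integral over surfaces that \cite{I3} proposes as an alternative definition.

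\end{document}
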